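\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\brad}{b^{\mathrm{rad}}}
\newcommand{\bhel}{b^{\mathrm{hel}}}
\newcommand{\yy}{\langle y\rangle}

\title[Radial and helicoidal spiraling solutions]{Radial and helicoidal least energy spiraling solutions of nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sign-changing solutions of
$$-\Delta v+v=|v|^{p-2}v\qquad\text{in }\R^3,\quad 2<p<\infty,$$
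which are invariant under a screw motion of slope $\lambda$ and have least energy in this class. Agudelo, K\"ubler and Weth proved that they are axially symmetric for small $\lambda$ but not for large $\lambda$. We show that the symmetry breaks at a single value $\lambda_*(p)$, and that the nodal set is exactly a helicoid when $\lambda$ is large. For large $p$ we determine the symmetry for every $\lambda$: the nodal set is a helicoid as soon as $\lambda>\lambda_*$, both types of solutions coexist at $\lambda_*$, and $\lambda_*(p)^{1/p}$ tends to an explicit constant $0.8007\ldots$ For the cubic equation this dichotomy fails, and an intermediate phase occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>2$ and $\lambda>0$. We are interested in solutions of the stationary nonlinear Schr\"odinger equation
$$-\Delta v+v=|v|^{p-2}v\qquad\text{in }\R^3$$
which decay away from the $x_3$-axis and satisfy $v(R_\theta x,x_3+\lambda\theta)=v(x,x_3)$ for all $\theta\in\R$, where $R_\theta$ is the rotation of $\R^2$ by the angle $\theta$. These \emph{spiraling solutions} were introduced by Agudelo, K\"ubler and Weth \cite{AKW}, following work of del Pino, Musso and Pacard \cite{DMP} on the Allen--Cahn equation. They are determined by $u=v(\cdot,0)$, which solves
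\begin{equation}\label{P}
-\Delta u-\frac1{\lambda^2}\del_\theta^2u+u=|u|^{p-2}u\quad\text{in }\R^2,\qquad u(x)\to0\quad\text{as }|x|\to\infty,
\end{equation}
with $\del_\theta=x_1\del_2-x_2\del_1$. Positive solutions of \eqref{P} are radial (see \cite{FMR,AKW}), so the parameter $\lambda$ only matters for nodal solutions.

The energy of a function in $H=\{u\in H^1(\R^2):\del_\theta u\in L^2(\R^2)\}$ is
$$E_\lambda(u)=\frac12\int_{\R^2}\Bigl(|\nabla u|^2+\frac1{\lambda^2}|\del_\theta u|^2+u^2\Bigr)dx-\frac1p\int_{\R^2}|u|^p\,dx,$$
and a \emph{least energy nodal solution} minimizes $E_\lambda$ among the sign-changing solutions of \eqref{P}. Our starting point is the main result of \cite{AKW}.

\begin{theorem}[{\cite[Theorem 1.2]{AKW}}]\label{thm:AKW}
Least energy nodal solutions of \eqref{P} exist for all $p>2$ and $\lambda>0$. There are $0<\lambda_0\le\Lambda_0<\infty$, depending on $p$, such that all of them are radial if $\lambda<\lambda_0$ and none of them is radial if $\lambda>\Lambda_0$.
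\end{theorem}

This leaves open what happens in $[\lambda_0,\Lambda_0]$, where this interval lies, and what the nonradial minimizers look like. We know of no later work on these questions. For the last one there is a natural candidate. We call $u\in H$ \emph{helicoidal} if, after a rotation, it is odd in $x_1$ and its restriction to $\R^2_+=\{x_1>0\}$ is a positive least energy solution of the Dirichlet problem for \eqref{P} in $\R^2_+$. Helicoidal solutions exist for every $\lambda$ by \cite[Theorem 1.4]{AKW}, and the zero set of the corresponding function $v$ is exactly a helicoid.

We begin with a result which holds for all exponents.

\begin{theorem}\label{thm:all}
For every $p>2$ there are $0<\lambda_*\le\Lambda_*<\infty$ such that the following holds.
\begin{itemize}
\item[(i)] All least energy nodal solutions of \eqref{P} are radial if $\lambda<\lambda_*$, at least one is radial if $\lambda=\lambda_*$, and none is radial if $\lambda>\lambda_*$.
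\item[(ii)] All least energy nodal solutions of \eqref{P} are helicoidal if $\lambda>\Lambda_*$.
\end{itemize}
\end{theorem}

Part (i) follows from Theorem~\ref{thm:AKW} by a short monotonicity argument, of a kind familiar from the Caffarelli--Kohn--Nirenberg inequalities \cite{DELT}. The harder question is whether one may take $\Lambda_*=\lambda_*$, so that every minimizer is either radial or helicoidal. Our main result says that this is true for large $p$, and it locates the threshold. Set
\begin{equation}\label{K}
K=\min_{s,t>0}e^{4s}\Bigl(\frac1s+\frac{(1+e^{2t})^2}{t}\Bigr)=52.88\ldots,\qquad \gamma_*=\frac14\log\frac{K}{8e}=0.2221\ldots
\end{equation}

\begin{theorem}\label{thm:large}
There is $p_0>2$ such that the following holds for $p\ge p_0$.
\begin{itemize}
\item[(i)] For every $\lambda>\lambda_*$, all least energy nodal solutions of \eqref{P} are helicoidal.
\item[(ii)] For $\lambda=\lambda_*$, every least energy nodal solution is radial or helicoidal, and both types occur. Moreover, $\lambda_*$ is the only value of $\lambda$ at which the energy of the helicoidal solutions equals the least energy of radial nodal solutions.
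\end{itemize}
Furthermore,
$$\lim_{p\to\infty}\lambda_*(p)^{1/p}=e^{-\gamma_*}=0.8007\ldots$$
\end{theorem}

Thus the minimizers jump at $\lambda_*$. The jump is not caused by a loss of stability: the radial minimizers remain strictly stable under nonradial perturbations up to values of $\lambda$ exponentially larger than $\lambda_*$, see Remark~\ref{rem:stable}. The restriction on $p$ cannot be dropped, since the dichotomy fails for the cubic equation.

\begin{theorem}\label{thm:cubic}
Let $p=4$. Then $\lambda_*<\sqrt{3/8}$, and for $\lambda_*<\lambda\le\sqrt{3/8}$ no least energy nodal solution of \eqref{P} is radial or helicoidal.
\end{theorem}

The closest earlier results concern the Laplacian in a ball. Oddness of two-peak nodal solutions was proved by Wei and Winter \cite{WW} for a singularly perturbed equation, and by Chen, Li and Zhao \cite{CLZ} for the Lane--Emden equation in the disc with large $p$. The number $2\pi K\approx332$ was found, in a different form, by Grossi, Grumiau and Pacella \cite{GGP} as the limit of the rescaled energy of the least energy radial nodal Lane--Emden solution in the disc. Our blow-up arguments adapt those of Ren and Wei \cite{RW}, Adimurthi and Grossi \cite{AG}, and De Marchis, Ianni and Pacella \cite{DIP}.

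In contrast to these works, the operator in \eqref{P} is not uniformly elliptic, and Theorem~\ref{thm:large} requires estimates which are uniform from exponentially small to arbitrarily large $\lambda$. We therefore do not locate the peaks by means of a Green function. Instead we reflect the solution at the midpoint of its two peaks, and we use an exact balance law to show that this midpoint is the origin.

\begin{remark}
The numbers $p_0$ and $\Lambda_*$ come from compactness arguments and are not explicit. We do not decide for which of the remaining exponents the dichotomy holds, and we do not prove uniqueness within the radial or the helicoidal class.
\end{remark}

Section~\ref{sec:pre} contains the variational setting and the reflection lemma. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}. In Section~\ref{sec:asy} we show that minimizers have only two possible limit shapes as $p\to\infty$, and that the first one forces radial symmetry. In Section~\ref{sec:odd} we show that the second one forces oddness, and we deduce Theorem~\ref{thm:large}. Section~\ref{sec:cubic} treats the cubic equation, and the appendix provides a linear estimate.

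\section{Preliminary results}\label{sec:pre}

We write $|\cdot|_m$ for the norm of $L^m(\R^2)$, $u^\pm=\max\{\pm u,0\}$, $f(t)=|t|^{p-2}t$ and $x^\perp=(-x_2,x_1)$. The mean of $u$ over circles centered at the origin is denoted by $u^\#$. It is convenient to consider the equation
\begin{equation}\label{Pq}
-\dv(A\nabla u)+qu=f(u),\qquad A(x)=I+\kappa\,x^\perp\otimes x^\perp,\qquad \kappa,q>0,
\end{equation}
where $\dv(A\nabla u)=\Delta u+\kappa\del_\theta^2u$. Unless stated otherwise, $\kappa=\lambda^{-2}$ and $q=1$. For $\ell>0$, the map $u\mapsto\ell^{2/(p-2)}u(\ell\,\cdot)$ transforms \eqref{P} into \eqref{Pq} with $\kappa=\ell^2/\lambda^2$ and $q=\ell^2$, and it preserves least energy nodal solutions. Put
$$\|v\|^2=|\nabla v|_2^2+\kappa|\del_\theta v|_2^2+q|v|_2^2,\qquad J(v)=\Bigl(\frac{\|v\|^2}{|v|_p^2}\Bigr)^{\frac p{p-2}},$$
and
$$b_\lambda=\inf\{J(u^+)+J(u^-):u\in H,\ u^\pm\ne0\}.$$
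Let $\brad$ be the same infimum over radial functions, which does not depend on $\lambda$. Let $\bhel_\lambda$ be twice the infimum of $J$ over the nonzero functions in $H$ which vanish outside $\R^2_+$. Then
$$b_\lambda\le\min\{\brad,\bhel_\lambda\}.$$

By \cite[Section 2]{AKW}, the least energy nodal solutions are precisely the minimizers for $b_\lambda$ normalized by $\|u^\pm\|^2=|u^\pm|_p^p$. They satisfy $J(u^\pm)=|u^\pm|_p^p$ and $b_\lambda=|u|_p^p=\frac{2p}{p-2}E_\lambda(u)$. By \cite[Lemma 2.5]{AKW}, $|u|_\infty$ is bounded in terms of $p$ and $\|u\|_{H^1}$ only, and $u\in C^3(\R^2)$ by elliptic regularity. There are exactly two nodal domains, since discarding a third one would lower the energy. Likewise, the helicoidal solutions have energy $\frac{p-2}{2p}\bhel_\lambda$.

We shall use Wirtinger's inequality $|v|_2\le|\del_\theta v|_2$, which holds if $v^\#=0$ or if $v=0$ outside $\R^2_+$. We also need the Sobolev inequalities
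\begin{equation}\label{sob}
|v|_m\le C\sqrt m\,\|v\|_{H^1},\qquad |v|_m\le C\sqrt m\,|\{v\neq0\}|^{1/m}|\nabla v|_2,
\end{equation}
with $C$ independent of $m\ge2$. The first one also holds on the cylinder $(0,1)\times S^1$.

\begin{lemma}\label{lem:sym}
Let $u$ be a least energy nodal solution of \eqref{Pq}.
\begin{itemize}
\item[(i)] After a rotation, $u$ is even in $x_2$ and nonincreasing in $\theta\in[0,\pi]$.
\item[(ii)] If $u(-x)=-u(x)$ for all $x$, then $u$ is helicoidal.
\item[(iii)] We have
\begin{equation}\label{ident}
\int_{\R^2}\del_\theta u\,\del_2u\,dx=0,\qquad \kappa|\del_\theta u|_2^2+q|u|_2^2=\frac2p|u|_p^p.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use the polarization argument of \cite{BWW}. Rotate so that $u|_{S^1}$ is maximal at $e_1$. Let $\Sigma\ni e_1$ be an open half plane with $0\in\del\Sigma$, and let $T$ be the reflection at $\del\Sigma$. Let $\tilde u$ equal $\max\{u,u\circ T\}$ in $\Sigma$ and $\min\{u,u\circ T\}$ elsewhere. Then $\|\tilde u^\pm\|=\|u^\pm\|$ and $|\tilde u^\pm|_p=|u^\pm|_p$, so $\tilde u$ is a solution too. Hence $|u-u\circ T|=\tilde u-\tilde u\circ T$ solves a linear equation in $\Sigma$, and it is either positive or identically zero there. As $u(e_1)\ge u(Te_1)$, we get $u\ge u\circ T$ in $\Sigma$. Since $\Sigma$ was arbitrary, (i) follows.

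(ii) By (i), we may assume that $u$ is odd in $x_1$ and nonnegative in $\R^2_+$. It is positive there by the maximum principle, and $2J(u^+)=b_\lambda\le\bhel_\lambda$.

(iii) Differentiate $J(v^+)+J(v^-)$ along $v=u(\cdot+ae_1)$ at $a=0$, and along $v=u(\cdot/a)$ at $a=1$.
\end{proof}

We say that $u$ is in \emph{standard position} if it is rotated as in (i). Given a least energy nodal solution $u$ and $s\in\R$, we now compare $u$ with its odd reflection at the point $se_1$. Set
\begin{equation}\label{refl}
\begin{gathered}
u_1(x)=u(se_1+x),\qquad u_2(x)=-u(se_1-x),\qquad\phi=u_1-u_2,\qquad\psi=u_1+u_2,\\
S=\sqrt\kappa\,|s|,\qquad\eta=\sqrt\kappa\,|\del_\theta\psi|_2,\qquad Q=\int_0^1f'(u_2+t\phi)\,dt.
\end{gathered}
\end{equation}
Under $x\mapsto-x$, the function $\phi$ is even and $\psi$ is odd. For $\Omega\subset\R^2$ let
$$I_\Omega=\int_\Omega(\del_\theta\psi\,\del_2\phi+\del_2\psi\,\del_\theta\phi)\,dx.$$

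\begin{lemma}\label{lem:refl}
With this notation,
\begin{equation}\label{phieq}
\dv X=(q-Q)\phi,\qquad\text{where }X=(A+S^2e_2\otimes e_2)\nabla\phi+\kappa s\,(\del_\theta\psi\,e_2+\del_2\psi\,x^\perp).
\end{equation}
If $\Omega$ is $\R^2$ or the complement of two disjoint closed discs, then
\begin{equation}\label{Ibound}
\sqrt\kappa\,|I_\Omega|\le3\eta\,\|\nabla\phi\|_{L^2(\Omega)}+\sqrt\kappa\int_{\del\Omega}|x_2\psi|\,|\nabla\phi|.
\end{equation}
Moreover,
\begin{equation}\label{balance}
S\,|\del_2u|_2^2\le\eta\,|\nabla\phi|_2,\qquad\eta\le2\sqrt\kappa\,|\del_\theta u|_2+2S|\nabla u|_2.
\end{equation}
In particular, if $\phi\equiv0$, then $s=0$ and $u$ is helicoidal.
\end{lemma}

\begin{proof}
The functions $u_1$ and $u_2$ solve \eqref{Pq} with $\del_\theta$ replaced by $\del_\theta+s\del_2$ and $\del_\theta-s\del_2$, respectively. Subtracting gives \eqref{phieq}. Next, we integrate the identity
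$$\del_2\psi\,\del_\theta\phi=\del_\theta\psi\,\del_2\phi+\psi\,\del_1\phi+\del_1(x_2\psi\,\del_2\phi)-\del_2(x_2\psi\,\del_1\phi)$$
over $\Omega$, using a radial cutoff of $\psi$ at infinity. Since $\psi$ is odd, we have $|\psi|_2\le|\del_\theta\psi|_2$, and \eqref{Ibound} follows.

The first identity in \eqref{ident} reads $\int\del_\theta u_1\,\del_2u_1+s|\del_2u|_2^2=0$. Here $2u_1=\phi+\psi$, and the functions $\del_\theta\phi\,\del_2\phi$ and $\del_\theta\psi\,\del_2\psi$ are odd. Hence $4s|\del_2u|_2^2=-I_{\R^2}$, which gives the first inequality in \eqref{balance}. The second follows from $\del_\theta u_1=(\del_\theta u-s\del_2u)(se_1+\cdot)$. The last assertion follows from \eqref{balance} and Lemma~\ref{lem:sym}(ii).
\end{proof}

\section{The threshold and the limit $\lambda\to\infty$}\label{sec:all}

In this section $p>2$ is fixed.

\begin{proof}[Proof of Theorem~\ref{thm:all}(i)]
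For $\lambda<\lambda'$ we have $b_{\lambda'}\le b_\lambda\le(\lambda'/\lambda)^{2p/(p-2)}b_{\lambda'}$. The first inequality is strict if $b_\lambda$ has a nonradial minimizer. In the same way we see that $\bhel_\lambda$ is continuous and strictly decreasing.

Let $\lambda_*=\sup\{\lambda:b_\lambda=\brad\}$. By Theorem~\ref{thm:AKW}, $\brad$ is attained and $\lambda_0\le\lambda_*\le\Lambda_0$. We have $b_\lambda=\brad$ for $\lambda\le\lambda_*$ and $b_\lambda<\brad$ for $\lambda>\lambda_*$, so radial minimizers exist exactly for $\lambda\le\lambda_*$. A nonradial minimizer for some $\lambda<\lambda_*$ would give $b_{\lambda_*}<b_\lambda$, which is false.
\end{proof}

Let $w_\infty$ be the unique positive radial solution of $-\Delta w+w=w^{p-1}$ in $H^1(\R^2)$ \cite{Kwong}, and let $b_\infty=|w_\infty|_p^p$. We recall three facts. The minimum of $(\|v\|_{H^1}/|v|_p)^{2p/(p-2)}$ is $b_\infty$, and it is attained only at multiples of translates of $w_\infty$. Minimizing sequences normalized in $L^p$ are precompact in $H^1$ up to translations \cite{Lions}. Finally, the kernel of $-\Delta+1-f'(w_\infty)$ in $H^1$ is spanned by $\del_1w_\infty$ and $\del_2w_\infty$ \cite{Kwong,NT}.

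\begin{proof}[Proof of Theorem~\ref{thm:all}(ii)]
Consider a sequence $\lambda\to\infty$ and corresponding least energy nodal solutions $u$ in standard position. It suffices to show that $u$ is helicoidal along a subsequence.

By \cite[Lemma 4.1]{AKW}, $\bhel_\lambda\to2b_\infty$. Since $2b_\infty\le b_\lambda\le\bhel_\lambda$, both $|u^\pm|_p^p$ and $\|u^\pm\|_{H^1}^2$ tend to $b_\infty$, and $\kappa|\del_\theta u|_2^2\to0$. Along a subsequence there are therefore points $x^\pm$ with
$$u^\pm-w_\infty(\cdot-x^\pm)\to0\quad\text{in }H^1(\R^2).$$
Since $u^+u^-=0$, we have $|x^+-x^-|\to\infty$. Since $u$ is even in $x_2$, we may take $x^\pm$ on the $x_1$-axis. In $B_1(x^\pm)$ we have $|x^\pm||\del_2u|\le|\del_\theta u|+|\nabla u|$, and hence $\sqrt\kappa\,|x^\pm|\to0$. Thus $A(x^\pm+\cdot)\to I$ smoothly on compact sets, and $\pm u(x^\pm+\cdot)\to w_\infty$ in $C^2_{loc}$. Moving $x^\pm$ by $o(1)$ along the axis, we may assume that $\nabla u(x^\pm)=0$.

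We use \eqref{refl} with $se_1=\frac12(x^++x^-)$, and we put $P=\frac12(x^+-x^-)$. Then $\nabla\phi(P)=0$. Suppose that $N=\|\phi\|_{H^1}>0$ along a subsequence. Since $S\to0$ and $|\del_2u|_2$ stays away from zero, \eqref{balance} gives $\eta\to0$ and $S=o(N)$. Testing \eqref{phieq} with $\phi$ and using \eqref{Ibound}, we obtain
\begin{equation}\label{Nsq}
N^2\le\int_{\R^2}Q\phi^2\,dx+o(N^2).
\end{equation}

On $B_R(P)$ with $R$ fixed, the term $\kappa s(\del_2\del_\theta+\del_\theta\del_2)\psi$ in \eqref{phieq} is $O(S)=o(N)$. Hence a subsequence of $\phi(P+\cdot)/N$ converges in $C^1_{loc}$ to an element $a\cdot\nabla w_\infty$ of the kernel, whose gradient vanishes at $0$. As $D^2w_\infty(0)$ is invertible, $a=0$. Since $\phi$ is even, the discs $B_R(\pm P)$ contribute $o(N^2)$ to the integral in \eqref{Nsq}. By the H\"older and Sobolev inequalities, the rest is at most
$$C\bigl(\|w_\infty\|_{L^p(\R^2\setminus B_R)}^{p-2}+o(1)\bigr)N^2.$$
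For large $R$ this contradicts \eqref{Nsq}. Thus $\phi\equiv0$, and $u$ is helicoidal by Lemma~\ref{lem:refl}.
\end{proof}

\section{Asymptotics of least energy nodal solutions as $p\to\infty$}\label{sec:asy}

In this and the next section we consider sequences with $p\to\infty$. We mostly omit the index, and we pass to subsequences freely. The letters $C,c$ denote positive constants independent of $p$, and all assertions are meant for large $p$.

\subsection{Two limit shapes}

\begin{lemma}\label{lem:profile}
Let $v_p\in H^1(\R^2)$ be radial with $p\|v_p\|_{H^1}^2\le C$. Then $v_p\to0$ uniformly outside $B_1$. Along a subsequence, the functions $\varphi_p(t)=v_p(e^{-pt})$ converge locally uniformly on $[0,\infty)$ to a function $\varphi$ with $\varphi(0)=0$, and
$$2\pi\int_0^\infty\varphi'^2\,dt\le\liminf p|\nabla v_p|_2^2,\qquad\limsup|v_p^\pm|_p\le\max_{t\ge0}e^{-2t}\varphi^\pm(t).$$
We call $\varphi$ the \emph{profile} of $v_p$.
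\end{lemma}

\begin{proof}
For $r\ge1$ we have $|v_p(r)|\le C\|v_p\|_{H^1}\to0$, and therefore $\|v_p\|_{L^p(\R^2\setminus B_1)}\to0$. Since $p\int_{B_1}|\nabla v_p|^2=2\pi\int_0^\infty\varphi_p'^2$, we obtain the convergence, the first inequality and the bound $|\varphi_p|\le C(1+\sqrt t)$. Hence $g_p=e^{-2t}\varphi_p^\pm$ converges uniformly and is bounded in $L^1(0,\infty)$. The second inequality now follows from
\[\int_{B_1}(v_p^\pm)^p\,dx=2\pi p\int_0^\infty g_p^p\,dt\le Cp\,(\max g_p)^{p-1}.\qedhere\]
\end{proof}

Call $\varphi$ \emph{admissible} if $\varphi(0)=0$ and $\max e^{-2t}\varphi^\pm\ge1$ for both signs. Up to a change of sign, there are then $s,t>0$ with $\varphi(s)\le-e^{2s}$ and $\varphi(s+t)\ge e^{2(s+t)}$. By the Cauchy--Schwarz inequality, $\int_0^\infty\varphi'^2\ge K$. The minimum in \eqref{K} is attained only at the point $(s_*,t_*)$ given by
$$4t_*=1+e^{-2t_*},\qquad\frac1{s_*}=2+2\sqrt{1+(1+e^{2t_*})^2/t_*},$$
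so that $t_*=0.3694\ldots$ and $s_*=0.0808\ldots$ Consequently, $\int_0^\infty\varphi'^2=K$ holds only for $\varphi=\pm\Phi$. Here $\Phi$ interpolates linearly between
$$\Phi(0)=0,\qquad\Phi(s_*)=-e^{2s_*},\qquad\Phi(s_*+t_*)=e^{2(s_*+t_*)},$$
and is constant afterwards. The positive zero of $\Phi$ is $t_0=s_*+t_*-\frac14=0.2002\ldots$ We shall use that
\begin{equation}\label{numbers}
0.19<t_0<0.205,\qquad0.222<\gamma_*<\tfrac14,\qquad|\Phi|\le e^{2s_*}<1.18\quad\text{on }[0,0.21].
\end{equation}

\begin{proposition}\label{prop:alt}
Let $p\to\infty$ and $\lambda\ge e^{-p/4}$, and suppose that $-\frac1p\log\min\{\lambda,1\}\to\gamma$. Let $u$ be corresponding least energy nodal solutions of \eqref{P}. Then, along a subsequence, one of the following holds.
\begin{itemize}
\item[(A)] $\gamma\ge\gamma_*$, and on $[0,\gamma]$ the profile of $u^\#$ equals $\Phi$ or $-\Phi$.
\item[(B)] $\gamma\le\gamma_*$, $\;p|u|_p^p\to16\pi e^{1+4\gamma}$, and $\liminf|u^\pm|_\infty\ge e^{2\gamma+1/2}$.
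\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Upper bound.} The test function $\Phi(\frac1p\log^+\frac1{|x|})$ shows that $\limsup p\,\brad\le2\pi K$. Next, let $a=\min\{\lambda,1\}/p$ and
$$v(x)=\sqrt e\,\min\Bigl\{1,\frac4p\log^+\frac a{|x-ae_1|}\Bigr\}.$$
Then $v$ vanishes outside $\R^2_+$, $\,p|\nabla v|_2^2=8\pi e$ and $\|v\|^2=(1+o(1))|\nabla v|_2^2$. Also $|v|_p\ge\sqrt e\,(\pi a^2e^{-p/2})^{1/p}\to e^{-2\gamma}$. Hence
\begin{equation}\label{upper}
\limsup\frac{p}{2\pi}\|u\|^2\le\min\{K,8e^{1+4\gamma}\}.
\end{equation}
By \eqref{sob}, $|u^\pm|_p^2\le Cp\|u^\pm\|^2=Cp|u^\pm|_p^p$. Together with \eqref{upper}, this gives $|u^\pm|_p\to1$.

\emph{Step 2: Reduction to profiles.} Let $\varphi$ be the profile of $u^\#$. We claim that there are continuous functions $\Phi_\pm$, equal to $\varphi$ on $[0,\gamma]$, and points $t_\pm>0$ such that
\begin{gather}
e^{2t_\pm}\le\pm\Phi_\pm(t_\pm)\le\liminf|u^\pm|_\infty,\label{touch}\\
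\int_0^\gamma\varphi'^2\,dt+\int_\gamma^\infty(\Phi_+'^2+\Phi_-'^2)\,dt\le\liminf\frac p{2\pi}|\nabla u|_2^2.\label{lower}
\end{gather}
If $\gamma=0$, we let $\pm\Phi_\pm$ be the profiles of the Schwarz symmetrizations of $u^\pm$.

Let $\gamma>0$. We use the coordinates $(\varrho,\theta)$ with $\varrho=|x|/\lambda$, and the cylinders $Z_k=(k,k+1)\times S^1$, $k\ge1$, with the measure $d\varrho\,d\theta$. Note that $\iint(u_\varrho^2+u_\theta^2)\varrho\,d\varrho\,d\theta\le\|u\|^2$. By \eqref{sob} and Wirtinger's inequality,
\begin{equation}\label{cell}
\|u-u^\#\|_{L^m(Z_k)}^2\le\frac{Cm}k\iint_{Z_k}(u_\varrho^2+u_\theta^2)\varrho\,d\varrho\,d\theta\qquad\text{for }m\ge2.
\end{equation}
Summing over $k=p,p+1,\dots$, we get
\begin{equation}\label{farfield}
\|u-u^\#\|_{L^p(\R^2\setminus B_{p\lambda})}^2\le\sum_k(k+1)^{2/p}\|u-u^\#\|_{L^p(Z_k)}^2\le C\|u\|^2\to0.
\end{equation}
Since $\iint_{Z_p}u_\theta^2\to0$, there is $r\in(p\lambda,(p+1)\lambda)$ such that the oscillation $\delta$ of $u$ on $\del B_r$ tends to zero. The functions
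$$v_\pm=\bigl(\pm(u-u^\#(r))-\delta\bigr)^+\big|_{B_r}$$
belong to $H^1_0(B_r)$ and satisfy $v_+v_-=0$. Let $v_\pm^*$ be their Schwarz symmetrizations. Define $\hat u_\pm=u^\#(r)\pm v_\pm^*$ in $B_r$ and $\hat u_\pm=u^\#$ outside $B_r$, and let $\Phi_\pm$ be the profiles of $\hat u_\pm$.

As $-\frac1p\log r\to\gamma$, the P\'olya--Szeg\H o inequality and lower semicontinuity give \eqref{lower}. In $B_r$ we have $\pm u\le\pm u^\#(r)+v_\pm+\delta$. Together with \eqref{farfield}, this yields $|u^\pm|_p\le|(\pm\hat u_\pm)^+|_p+o(1)$. Also $\pm\hat u_\pm\le|u^\pm|_\infty$. Hence \eqref{touch} follows from Lemma~\ref{lem:profile}.

\emph{Step 3: Conclusion.} If $t_-\le\gamma$, then $\Phi_+$ is admissible, and if $t_+\le\gamma$, then $\Phi_-$ is admissible. In both cases \eqref{upper} and \eqref{lower} show that $K\le8e^{1+4\gamma}$ and that the admissible function is $\pm\Phi$. This is (A).

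Otherwise $t_\pm>\gamma$. With $m=4e^{2\gamma+1/2}$ we have $\Phi_\pm'^2\ge\pm2m\Phi_\pm'-m^2$, and so
$$\int_\gamma^{t_\pm}\Phi_\pm'^2\,dt\ge2me^{2t_\pm}-m^2(t_\pm-\gamma)\mp2m\varphi(\gamma)\ge4e^{1+4\gamma}\mp2m\varphi(\gamma).$$
The last inequality is strict unless $t_\pm=\gamma+\frac14$. Adding the two estimates and comparing with \eqref{upper} and \eqref{lower}, we find that equality holds throughout. In view of \eqref{touch}, this gives (B).
\end{proof}

\subsection{Radial symmetry in case (A)}

The criterion $\lambda^2(p-1)|u|_\infty^{p-2}<1$ of \cite[Theorem 1.3]{AKW} fails by an exponentially large factor in our range. We use instead that the nodal line lies far outside $B_\lambda$, because $t_0<\gamma_*$.

\begin{proposition}\label{prop:rad}
In case {\rm(A)} of Proposition~\ref{prop:alt}, $u$ is radial for large $p$.
\end{proposition}

\begin{proof}
We may assume that the profile of $u^\#$ is $\Phi$ on $[0,\gamma]$. Put
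$$\delta^2=\kappa|\del_\theta u|_2^2\le1,\qquad r_1=e^{-0.21p},\qquad\varrho_1=r_1/\lambda\ge e^{p/100}.$$

\emph{Step 1: $|u|\le1.2$ outside $B_{r_1}$.} In the coordinates $(\varrho,\theta)$, the equation is
\begin{equation}\label{cyl}
-u_{\varrho\varrho}-\varrho^{-1}u_\varrho-(1+\varrho^{-2})u_{\theta\theta}=\lambda^2(f(u)-u).
\end{equation}
By \eqref{numbers}, $|u^\#|\le1.18$ outside $B_{r_1/2}$. Hence \eqref{cell} gives $\|u\|_{L^{3(p-1)}(Z_k)}\le1.2$ for all $k\ge\varrho_1/2$. Since $\lambda^2\le e^{-0.44p}$, the right-hand side of \eqref{cyl} tends to zero in $L^3(Z_k)$, uniformly in these $k$. We subtract the angular mean of \eqref{cyl} and use \eqref{cell} and interior $W^{2,3}$-estimates. It follows that $u-u^\#\to0$ uniformly outside $B_{r_1}$, which proves the claim.

\emph{Step 2: Decay of $\zeta=\del_\theta u$.} For $\varrho\ge\varrho_1$ we have $\lambda^2|f'(u)-1|\le\frac12$ by Step 1. Differentiating \eqref{cyl} in $\theta$ and using Wirtinger's inequality, we see that $m(\varrho)=\int_0^{2\pi}\zeta^2d\theta$ satisfies $m''+m'/\varrho\ge m$ there. Moreover, $\int_0^\infty m\varrho\,d\varrho=\delta^2$. So $m\le\delta^2$ somewhere in $(\varrho_1,\varrho_1+1)$, and $\liminf_{\varrho\to\infty}m=0$. The maximum principle gives $m\le\delta^2e^{\varrho_1+1-\varrho}$ for $\varrho\ge\varrho_1+1$. With interior estimates for $\zeta$, we conclude that
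\begin{equation}\label{decay}
\kappa\int_{B_{2r_1}}\zeta^2dx\ge\frac{\delta^2}2,\qquad|\zeta|+|x\cdot\nabla\zeta|\le\delta e^{-p}\quad\text{outside }B_{2r_1}.
\end{equation}

\emph{Step 3: The nodal line is almost a circle.} On $[0.19,0.205]$, the function $\varphi_p(t)=u^\#(e^{-pt})$ satisfies $\varphi_p''=p^2e^{-2pt}(u-f(u))^\#\to0$ uniformly, by Step 1. By \eqref{decay}, the functions $t\mapsto u(e^{-pt},\theta)$, written in polar coordinates, therefore converge to $\Phi$ in $C^1([0.19,0.205])$, uniformly in $\theta$. On this interval $\Phi$ is linear and increasing, and it vanishes at $t_0$. By the implicit function theorem and \eqref{decay}, $u$ vanishes on a closed curve $r=r_0e^{h(\theta)}$ with
$$r_0=e^{-(t_0+o(1))p},\qquad h(0)=0,\qquad\|h\|_{C^1}\le Cp\,\delta e^{-p}.$$
As $u$ has only two nodal domains, $u\ge0$ inside this curve and $u\le0$ outside.

\emph{Step 4: Comparison.} Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. For $|\tau|\le1$ set
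$$v_\tau(r,\theta)=u\bigl(re^{\tau h(\theta)\chi(\log(r/r_0))},\theta\bigr),\qquad G(\tau)=J(v_\tau^+)+J(v_\tau^-).$$
A change of variables turns $\|v_\tau^\pm\|^2$ and $|v_\tau^\pm|_p^p$ into integrals of $u^\pm$ and $\nabla u^\pm$ whose coefficients depend smoothly on $(\tau h,\tau h')$. Their $j$-th derivatives in $\tau$, $j=1,2$, are bounded by $C\kappa\|h\|_{C^1}^j\|u^\pm\|^2$. Since $G$ is minimal at $0$ and $\kappa\le e^{p/2}$, we get
$$G(1)\le b_\lambda+C\kappa^2\|h\|_{C^1}^2\le b_\lambda+Cp^2e^{-p}\delta^2.$$
Now $v_1^+$ vanishes outside $B_{r_0}$, and $v_1^-$ vanishes inside. So we may replace $v_1^+$ by its Schwarz symmetrization. Since $v_1^+=u$ in $B_{2r_1}$, this lowers $\|v_1^+\|^2$ by at least $\delta^2/2$, by \eqref{decay}. As $J(v_1^+)/\|v_1^+\|^2\to1$, it lowers $J(v_1^+)$ by at least $\delta^2/3$. Thus $b_\lambda\le b_\lambda+(Cp^2e^{-p}-\frac13)\delta^2$, and $\delta=0$.
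\end{proof}

\section{Oddness of two-peak solutions for large $p$}\label{sec:odd}

\begin{proposition}\label{prop:odd}
In case {\rm(B)} of Proposition~\ref{prop:alt}, $u$ is helicoidal for large $p$.
\end{proposition}

To prove this, we put $u$ in standard position and rescale with $\ell=\min\{\lambda,1\}$. Then $u$ is a least energy nodal solution of \eqref{Pq} with
\begin{equation}\label{setting}
\kappa\le1,\qquad e^{-p/2}\le q\le1,\qquad p\|u\|^2=p|u|_p^p\to16\pi e,\qquad\liminf|u^\pm|_\infty\ge\sqrt e.
\end{equation}
By Lemma~\ref{lem:sym}(i), $u$ attains its maximum $M_1$ at a point $x^+=\tau_1e_1$ and its minimum $-M_2$ at a point $x^-=-\tau_2e_1$, where $\tau_i\ge0$. Put $n=p-1$, $\yy=1+|y|$ and
$$\eps_i=(nM_i^{p-2})^{-1/2},\qquad\omega_i=\sqrt{1+\kappa\tau_i^2},\qquad D_i=\operatorname{diag}(1,\omega_i).$$
Define $w_1$ and $w_2$ by
$$u(x^++\eps_1D_1y)=M_1\Bigl(1+\frac{w_1(y)}n\Bigr),\qquad-u(x^--\eps_2D_2y)=M_2\Bigl(1+\frac{w_2(y)}n\Bigr).$$
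Then $w_i(0)=0$, $\nabla w_i(0)=0$ and
\begin{equation}\label{weq}
-\dv(a_i\nabla w_i)=f\Bigl(1+\frac{w_i}n\Bigr)-qn\eps_i^2\Bigl(1+\frac{w_i}n\Bigr),\qquad a_i(y)=a(\sqrt\kappa\,\tau_i,\sqrt\kappa\,\eps_iy).
\end{equation}
Here $a$ is a fixed smooth matrix function with $a(\cdot,0)=I$, because $A(\tau_ie_1)=D_i^2$.

\subsection{The shape of the peaks}

Recall from \cite{CL} that $U(y)=-2\log(1+|y|^2/8)$ is the only solution of $-\Delta U=e^U$ in $\R^2$ with $e^U\in L^1$ and $\max U=U(0)=0$. It satisfies $\int e^U=8\pi$.

\begin{lemma}\label{lem:rough}
We have $M_i\to\sqrt e$, $\omega_i\to1$, $\eps_i=e^{-p/4+o(p)}$, $w_i\to U$ in $C^2_{loc}$, and $|x^+-x^-|\ge\frac12e^{-p/100}$. For $|y|\le e^{0.23p}$ and $k=1,2$,
\begin{equation}\label{rough}
1+\frac{w_i}n\ge c,\qquad\Bigl(1+\frac{w_i}n\Bigr)^{n-1}\le C\yy^{-2},\qquad|\nabla^kw_i|\le C\sqrt p\,\yy^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
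\emph{Step 1: Blow-up.} Let $W=\sqrt{1+\kappa r^2}$, and let $g=A^{-1}=dr^2+W^{-2}r^2d\theta^2$. Then $dx=W\,d\mathrm{vol}_g$ and $\dv(A\nabla u)=\Delta_gu+g(\nabla_g\log W,\nabla_gu)$. For $\kappa=1$ the surface $(\R^2,g)$ is complete and asymptotic to a cylinder, and for $\kappa<1$ it is a magnification of this surface. So the injectivity radius is bounded below, and the curvature, $\nabla_g\log W$ and their derivatives are bounded, uniformly in $\kappa\le1$.

Consider points $x_p$ with $|u(x_p)|^{p-2}\to\infty$, and put $\eps=(n|u(x_p)|^{p-2})^{-1/2}$. Assume that, for every $R$, we have $|u|^{p-2}\le(1+o(1))|u(x_p)|^{p-2}$ in the geodesic disc $B^g_{R\eps}(x_p)$. In normal coordinates at $x_p$, let $w(y)=n(u(\eps y)/u(x_p)-1)$. On compact sets $w\le o(1)$, and $w$ solves an equation whose operator tends to $\Delta$ and whose right-hand side is bounded. Since $w(0)=0$, Harnack's inequality and elliptic estimates give convergence in $C^2_{loc}$ to a solution $\tilde w\le0$ of $-\Delta\tilde w=e^{\tilde w}$. Moreover,
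\begin{equation}\label{mass}
p\int_{B^g_{R\eps}(x_p)}|u|^p\,dx=(1+o(1))\,W(x_p)\,u(x_p)^2\int_{B_R}e^{\tilde w}\,dy.
\end{equation}
Hence $e^{\tilde w}\in L^1$ and $\tilde w=U$.

We apply this to $x^+$ and $x^-$. The two discs are disjoint, since $u$ has opposite signs in them. So \eqref{mass} gives $\limsup(\omega_1M_1^2+\omega_2M_2^2)\le2e$. By \eqref{setting}, the first four assertions follow. We also see that $p|u^\pm|_p^p\to8\pi e$, and that the two discs exhaust the mass $16\pi e$ as $R\to\infty$.

\emph{Step 2: There is no third peak.} Let $d(x)=\min\{\operatorname{dist}_g(x,\{x^+,x^-\}),1/p\}$. We claim that
\begin{equation}\label{nothird}
n\,d^2|u|^{p-2}\le C\quad\text{in }\R^2.
\end{equation}
If not, let $x_p$ be a maximum point of the left-hand side. Then $|u(x_p)|^{p-2}\to\infty$ and $d(x_p)/\eps\to\infty$, so Step 1 applies at $x_p$. The left-hand side of \eqref{nothird} tends to infinity uniformly in $B^g_\eps(x_p)$, whereas it is at most $R^2$ in $B^g_{R\eps_1}(x^+)\cup B^g_{R\eps_2}(x^-)$. Thus $B^g_\eps(x_p)$ is disjoint from these discs for every $R$. By \eqref{mass} it carries mass at least $c$, contrary to Step 1.

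Let $\delta(x)$ be the Euclidean distance to $\{x^+,x^-\}$. Where $\delta\le1/p$, we have $A=I+o(1)$ and $|\nabla A|\le C$. By \eqref{nothird} and the gradient estimate in $B_{\delta(x)/2}(x)$,
\begin{equation}\label{grad}
\delta(x)|\nabla u(x)|\le C\bigl(|\nabla u|_2+p^{-1}\bigr)\le Cp^{-1/2}\qquad\text{if }\delta(x)\le p^{-2}.
\end{equation}

\emph{Step 3: Separation.} Let $\rho_0=e^{-p/100}$. For $\eps_1\le r\le\rho_0$, the mean of $u^+$ over $\del B_r(x^+)$ is at least
$$\sqrt e-o(1)-\Bigl(\frac{|\nabla u^+|_2^2}{2\pi}\log\frac{\rho_0}{\eps_1}\Bigr)^{1/2}\ge\sqrt e\,(1-\sqrt{0.96})-o(1)>0.03.$$
The same holds for $u^-$ around $x^-$. If $|x^+-x^-|\le\rho_0/2$, then by \eqref{grad} the oscillation of $u$ on the connected set $\del B_{\rho_0}(x^+)\cup\del B_{\rho_0}(x^-)$ tends to zero, a contradiction. So $|x^+-x^-|>\rho_0/2$, and \eqref{grad} gives $\pm u\ge0.02$ in $B_{\rho_0/4}(x^\pm)$. Now \eqref{rough} follows from \eqref{nothird}, \eqref{grad} and, for $k=2$, from scaled Schauder estimates for \eqref{weq}.
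\end{proof}

\begin{lemma}\label{lem:fine}
There are numbers $\alpha_i\to4$ such that, for $1\le|y|\le e^{0.21p}$ and $k=1,2$,
\begin{equation}\label{fine}
\Bigl(1+\frac{w_i}n\Bigr)^{n-1}\le C|y|^{-7/2},\qquad\bigl|\nabla^k(w_i+\alpha_i\log|y|)\bigr|\le C|y|^{-k}\bigl(|y|^{-1}+e^{-cp}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$ and put $G=(1+w/n)^n$, $R_0=e^{0.23p}$ and $R_1=e^{0.22p}$. By \eqref{weq} and \eqref{rough}, in $B_{R_0}$ we have
$$-\Delta w=G+E,\qquad|E|\le Cp\,\eps\yy^{-1},\qquad G\le C\yy^{-2},\qquad\int_{B_{R_0}}G\,dy\le Cp|u|_p^p\le C.$$
For $R\in\{R_0,R_1\}$ let $N_R=-\frac1{2\pi}\log|\cdot|*(G1_{B_R})$. The bounds on $G$ give $|\nabla N_R|\le C\yy^{-1}$. The gradient of the potential of $E1_{B_R}$ is at most $Cp^2\eps\le1/R$. The difference between $w$ and the sum of these two potentials is harmonic in $B_R$. Applying the maximum principle to its gradient and using \eqref{rough} on $\del B_R$, we get
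\begin{equation}\label{pot}
|\nabla(w-N_R)|\le C\sqrt p/R\quad\text{in }B_R.
\end{equation}

First take $R=R_0$. In $B_{R_1}$ we obtain $|\nabla w|\le C\yy^{-1}$ and $r(w^\#)'(r)=-\frac1{2\pi}\int_{B_r}G+o(1)$. Since $w\to U$ locally, it follows that $w\le C-3.6\log\yy$ in $B_{R_1}$. This proves the first bound in \eqref{fine}, even for $|y|\le R_1$. By dominated convergence, $\alpha=\frac1{2\pi}\int_{B_{R_1}}G\to4$.

Now take $R=R_1$. The improved decay of $G$ gives $|\nabla(N_{R_1}+\alpha\log|y|)|\le C|y|^{-2}$. So \eqref{pot} proves the second bound for $k=1$ and $|y|\le2e^{0.21p}$. Finally, the function $F=\dv(a\nabla(w+\alpha\log|y|))$ satisfies $|F|+|y||\nabla F|\le C(|y|^{-7/2}+p\,\eps|y|^{-1})$, and scaled Schauder estimates give the case $k=2$.
\end{proof}

From now on let $\rho=e^{-p/20}$. The circles $\del B_\rho(x^\pm)$ correspond to $|y|=e^{p/5+o(p)}$, so \eqref{fine} shows that $\pm u\to\sqrt e/5$ uniformly on them.

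\begin{lemma}\label{lem:outer}
We have $|u|\le\frac12$ outside $B_\rho(x^+)\cup B_\rho(x^-)$. Moreover,
\begin{equation}\label{sizes}
|\del_2u|_2^2\ge\frac cp,\qquad\sqrt\kappa\,|\del_\theta u|_2\le\frac Cp,\qquad\sqrt\kappa\,\tau_i\le\frac C{\sqrt p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=(|u|-\frac25)^+$ outside the two discs and $v=0$ inside. Since $\sqrt e/5<\frac25$, we have $v\in H$. Testing \eqref{Pq} with $\operatorname{sign}(u)(v-k)^+$ gives
\begin{equation}\label{stamp}
|\nabla(v-k)^+|_2^2\le\int_{\R^2}|u|^n(v-k)^+dx\qquad\text{for }k\ge0.
\end{equation}
The discs exhaust the mass, so the case $k=0$ yields $p|\nabla v|_2^2\to0$. The set $\Omega=\{v>0\}$ has measure at most $C/(pq)\le e^{p/2}$. Hence $|v|_{2n}\to0$ by \eqref{sob}, and $\|u\|_{L^{2n}(\Omega)}\le\frac25e^{1/4}+o(1)\le\frac35$. Stampacchia's iteration of \eqref{stamp} now gives
$$|v|_\infty\le C|\Omega|^{1/2}\bigl\||u|^n\bigr\|_{L^2(\Omega)}\le Ce^{p/4}(3/5)^n\to0.$$

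By \eqref{fine}, $\int_{B_\rho(x^\pm)}|\del_2u|^2\ge c/p$. The second bound in \eqref{sizes} follows from \eqref{ident}. The third follows from these two facts, since $|x^\pm||\del_2u|\le|\del_\theta u|+\rho|\nabla u|$ in $B_\rho(x^\pm)$.
\end{proof}

\subsection{Comparison of the two peaks}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
We use \eqref{refl} with $s=\frac12(\tau_1-\tau_2)$. With $P=\frac12(\tau_1+\tau_2)e_1$ we then have
$$u_i(P+\eps_iD_iy)=M_i\Bigl(1+\frac{w_i(y)}n\Bigr),\qquad i=1,2.$$
By \eqref{balance} and \eqref{sizes},
\begin{equation}\label{Sbound}
\eta\le C/p,\qquad S\le C|\nabla\phi|_2.
\end{equation}
Put
$$\mu=\log\frac{M_1}{M_2},\qquad\sigma=\log\frac{\omega_1}{\omega_2},\qquad\Theta=|\mu|+S+\bigl(|\nabla\phi|_2^2+q|\phi|_2^2\bigr)^{1/2}.$$
Note that $|\sigma|\le\sqrt\kappa(\tau_1+\tau_2)S=o(\Theta)$. We shall prove that $\Theta=o(\Theta)$. Then $\phi\equiv0$ for large $p$, and Lemma~\ref{lem:refl} finishes the proof.

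Let $O$ be the complement of $\overline{B_\rho(P)}\cup\overline{B_\rho(-P)}$. By Lemma~\ref{lem:outer},
\begin{equation}\label{Qsmall}
0\le Q\le n2^{2-p}\le q/2\quad\text{in }O.
\end{equation}
For $1\le t\le2$ we interpolate by $M_t=M_1e^{-(t-1)\mu}$ and $\omega_t=\omega_1e^{-(t-1)\sigma}$, and we define $\eps_t$ and $D_t$ accordingly. Then $\eps_t=e^{-p/4+o(p)}$. Set
$$v_t(x)=M_t\Bigl(1+\frac{w_2(y)}n\Bigr),\qquad\text{where }y=\eps_t^{-1}D_t^{-1}(x-P).$$
Since $v_2=u_2$, we have
\begin{equation}\label{path}
\phi=(u_1-v_1)+\int_1^2\Bigl(\mu v_t+\frac{M_t}n\Bigl[\frac{p-2}2\,\mu\,y\cdot\nabla w_2(y)-\sigma y_2\del_2w_2(y)\Bigr]\Bigr)dt.
\end{equation}

\emph{Step 1: The term $u_1-v_1$ is negligible.} Let $z=w_1-w_2$, so that $(u_1-v_1)(P+\eps_1D_1y)=M_1z(y)/n$. Let $R=e^{0.21p}$ and $\eps=\max\{\eps_1,\eps_2\}$. By \eqref{weq}, in $B_R$ we have
$$\dv(a_1\nabla z)+Vz=F:=-\dv\bigl((a_1-a_2)\nabla w_2\bigr)+qn(\eps_1^2-\eps_2^2)\Bigl(1+\frac{w_2}n\Bigr),$$
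where $V=\int_0^1(1+\frac{w_2+tz}n)^{n-1}dt-q\eps_1^2$. By Lemmas~\ref{lem:rough} and \ref{lem:fine}, the coefficients $a_1$ and $V$ satisfy the assumptions of Lemma~\ref{lem:linear}. We have $|\eps_1-\eps_2|\le p|\mu|\eps$, $\sqrt\kappa|\tau_1-\tau_2|=2S$ and $a(\cdot,0)=I$. Therefore $|a_1-a_2|+\yy|\nabla(a_1-a_2)|\le Cp\,\eps\yy\Theta$, and
$$|F|\le Cp\,\eps\yy^{-1}\Theta\le R^{-1/2}\yy^{-3/2}\Theta.$$

To estimate the boundary values, let $x=P+\eps_1D_1y$ with $|y|=R$. Then $r=|x-P|=e^{-0.04p+o(p)}$, and $B_{r/2}(x)\subset O$. In this disc $|\kappa s(\del_2\del_\theta+\del_\theta\del_2)\psi|\le C\sqrt p\,Sr^{-2}$ by \eqref{rough}. The local estimate for \eqref{phieq}, together with \eqref{Qsmall} and the rescaled form of \eqref{sob}, gives
$$|\phi(x)|\le C\bigl(r^{-2/p}|\phi|_p+\sqrt p\,S\bigr)\le C\sqrt p\,\bigl(r^{-2/p}q^{-1/p}+1\bigr)\Theta\le C\sqrt p\,\Theta.$$
By \eqref{rough}, the integral in \eqref{path} is also at most $C\sqrt p\,\Theta$ at $x$. Hence $|z|\le Cp^{3/2}\Theta$ on $\del B_R$. Lemma~\ref{lem:linear} now yields $|z|+\yy|\nabla z|\le Cp^{3/2}(\yy/R)^{1/2}\Theta$ in $B_{R/2}$. In particular,
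\begin{equation}\label{negl}
|u_1-v_1|+(\eps_1+|x-P|)\,|\nabla(u_1-v_1)|\le e^{-cp}\,\Theta\quad\text{in }\overline{B_\rho(P)}.
\end{equation}

\emph{Step 2: The function $\phi$ in $\overline{B_\rho(P)}$.} Let $\nu$ be the outer normal of this disc. On its boundary, \eqref{fine} gives, uniformly in $t$,
$$v_t\to\frac{\sqrt e}5,\qquad p\rho\nabla v_t=-4\sqrt e\,\nu+o(1),\qquad y\cdot\nabla w_2\to-4,\qquad|y|\,|\nabla_y(y\cdot\nabla w_2)|\le e^{-cp}.$$
The terms $y_2\del_2w_2$ and $|y||\nabla_y(y_2\del_2w_2)|$ are bounded. So \eqref{path} and \eqref{negl} imply
\begin{equation}\label{bdry}
\phi=-\frac95\sqrt e\,\mu+o(\Theta),\qquad p\rho\nabla\phi=-4\sqrt e\,\mu\,\nu+o(\Theta)\qquad\text{on }\del B_\rho(P).
\end{equation}
Also by \eqref{fine}, the norm of $\nabla(y\cdot\nabla w_2)$ in $L^2(B_R)$ is bounded, and those of $\nabla w_2$ and $\nabla(y_2\del_2w_2)$ are $O(\sqrt p)$. Moreover, $|\phi|\le C\Theta$ in $B_\rho(P)$. By \eqref{path}, \eqref{negl} and the scale invariance of the Dirichlet integral,
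\begin{equation}\label{inner}
\int_{B_\rho(P)}(|\nabla\phi|^2+q\phi^2)\,dx\le C\mu^2+o(\Theta^2).
\end{equation}

\emph{Step 3: The exterior region.} On $\del B_\rho(P)$ we have $\sqrt\kappa|x|\to0$, $|x_2|\le\rho$ and $|\nabla\psi|\le C/(p\rho)$. By \eqref{bdry}, the field $X$ from \eqref{phieq} thus satisfies $p\rho\,X\cdot\nu=-4\sqrt e\,\mu+o(\Theta)$ there. We multiply \eqref{phieq} by $\phi$ and integrate over $O$. Since $\phi$ is even and $X$ is odd, both circles contribute equally, and
$$\int_O\bigl(X\cdot\nabla\phi+(q-Q)\phi^2\bigr)dx=-2\int_{\del B_\rho(P)}\phi\,X\cdot\nu=-\frac{4\pi}p\Bigl(\frac{36e}5\mu^2+o(\Theta^2)\Bigr).$$
On the other hand, $\int_OX\cdot\nabla\phi\ge\int_O|\nabla\phi|^2+\kappa sI_O$. By \eqref{Ibound}, \eqref{Sbound} and \eqref{bdry},
$$|\kappa sI_O|\le\frac{CS}p\|\nabla\phi\|_{L^2(O)}+\frac{C\rho\,\Theta^2}p\le\frac12\int_O|\nabla\phi|^2dx+o\Bigl(\frac{\Theta^2}p\Bigr).$$
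With \eqref{Qsmall} we arrive at
$$\int_O(|\nabla\phi|^2+q\phi^2)\,dx+\frac{\mu^2}p=o\Bigl(\frac{\Theta^2}p\Bigr).$$
Hence $\mu=o(\Theta)$. By \eqref{inner}, it follows that $|\nabla\phi|_2^2+q|\phi|_2^2=o(\Theta^2)$, and then $S=o(\Theta)$ by \eqref{Sbound}. Thus $\Theta=o(\Theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Propositions~\ref{prop:alt}, \ref{prop:rad} and \ref{prop:odd}, for all large $p$ and all $\lambda\ge e^{-p/4}$ every least energy nodal solution is radial or helicoidal. Let $\lambda=e^{-\gamma p}$ with $\gamma$ fixed. If $\gamma_*<\gamma\le\frac14$, only case (A) can occur, and if $0<\gamma<\gamma_*$, only case (B) can occur. Theorem~\ref{thm:all}(i) thus gives $\frac1p\log\lambda_*\to-\gamma_*$.

In particular $\lambda_*>e^{-p/4}$ for large $p$, which proves (i) and the dichotomy in (ii). For $\lambda>\lambda_*$ we have $b_\lambda=\bhel_\lambda$, and by continuity $\bhel_{\lambda_*}=b_{\lambda_*}=\brad$. So both types occur at $\lambda_*$. Since $\bhel_\lambda$ is strictly decreasing, no other $\lambda$ satisfies $\bhel_\lambda=\brad$.
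\end{proof}

\begin{remark}\label{rem:stable}
Let $p$ be large, and let $u$ be a radial least energy nodal solution. Then $E_\lambda''(u)$ is positive on $\{\zeta\in H\setminus\{0\}:\zeta^\#=0\}$ for all $\lambda\le e^{-0.21p}$.

Indeed, $u$ is also a minimizer for $\lambda=e^{-p/4}$. By the proof of Proposition~\ref{prop:rad}, its nodal radius is $r_0=e^{-(t_0+o(1))p}$, and $|u|\le1.2$ outside $B_{r_0/2}$. The function $\frac12u'^2-\frac12u^2+\frac1p|u|^p$ decreases strictly to zero. So every critical point of $u$ is a strict local maximum of $|u|$, and $u'\ne0$ in $(0,r_0]$. Since $u'\cos\theta$ lies in the kernel of $L=-\Delta+1-f'(u)$, this operator is nonnegative on functions with $\zeta^\#=0$ supported in $B_{r_0}$. A radial partition of unity then gives
$$\langle L\zeta,\zeta\rangle\ge-\bigl(Cr_0^{-2}+p\,1.2^p\bigr)|\zeta|_2^2\qquad\text{whenever }\zeta^\#=0.$$
As $2t_0<0.42$, the claim follows from Wirtinger's inequality.
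\end{remark}

\section{Radial versus helicoidal solutions in the cubic case}\label{sec:cubic}

In this section $p=4$, so that $J(v)=\|v\|^4/|v|_4^4$.

\begin{lemma}\label{lem:GN}
For $v\in H^1(\R^2)$ we have $|v|_4^4\le\frac8{45}|\nabla v|_2^2\,|v|_2^2$.
\end{lemma}

\begin{proof}
In the plane, the sharp Gagliardo--Nirenberg inequality of del Pino and Dolbeault \cite{DD} states that, for $t>0$,
$$\int_{\R^2}|v|^{2+4t}dx\le(1+t)^{t-1}\Bigl(\frac{|\nabla v|_2^2}\pi\Bigr)^t\int_{\R^2}|v|^{2+2t}dx,$$
with equality for $v=(1+|x|^2)^{-1/(2t)}$. We apply it successively with $t=2^{-k}$, $k\ge1$. This gives $\pi e^\Sigma|v|_4^4\le|\nabla v|_2^2|v|_2^2$, where $\Sigma=\sum_{k\ge1}(1-2^{-k})\log(1+2^{-k})$. The first eight terms show that $\Sigma>0.586$, and $\pi e^{0.586}>5.64>\frac{45}8$.
\end{proof}

\begin{lemma}\label{lem:levels}
We have $\brad<164$ and $\bhel_\lambda\ge45(1+\lambda^{-2})$.
\end{lemma}

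\begin{proof}
Let $v_1=((1-\frac45r)^+)^{5/4}$. Let $v_2$ equal $0$ on $[0,\frac54]$, $\frac45r-1$ on $[\frac54,\frac52]$, $1$ on $[\frac52,3]$, and $e^{-4(r-3)/5}$ on $[3,\infty)$. Direct integration gives the following values.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&\int v'^2r\,dr&\int v^2r\,dr&\int v^4r\,dr\\\hline
v_1&5/12&25/252&25/672\\
v_2&59/20&437/96&2291/768
\end{array}$$
Hence $\brad\le J(v_1)+J(v_2)<2\pi(7.16+18.87)<164$.

If $v$ vanishes outside $\R^2_+$, Wirtinger's inequality gives
$$\|v\|^4\ge\bigl(|\nabla v|_2^2+(1+\kappa)|v|_2^2\bigr)^2\ge4(1+\kappa)|\nabla v|_2^2|v|_2^2.$$
So $J(v)\ge\frac{45}2(1+\kappa)$ by Lemma~\ref{lem:GN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
For $\lambda\le\sqrt{3/8}$ we have $b_\lambda<164<165\le\bhel_\lambda$, so no least energy nodal solution is helicoidal. By Theorem~\ref{thm:all}(i), it remains to exclude a radial least energy nodal solution $u$ for $\kappa=\frac83$.

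Suppose that $u$ is such a solution. Let $r_0$ be its nodal radius, and let $v=|u|1_{\{|x|>r_0\}}$. The function $u'^2-u^2+\frac12u^4$ decreases to zero, so
\begin{equation}\label{odeen}
|\nabla v|^2\ge v^2-\tfrac12v^4.
\end{equation}
Integrals without limits are taken over $\R^2$.

\emph{Step 1: $r_0^2>\frac12$.} Put
$$J_1=\int_{B_{r_0}}u^4,\qquad J_2=\int v^4,\qquad m=\int_{B_{r_0}}|\nabla u|^2\Big/\int_{B_{r_0}}u^2.$$
Then $\int_{B_{r_0}}u^2=J_1/(1+m)$, and Lemma~\ref{lem:GN} gives $J_1\ge\frac{45}8(1+m)^2/m$. Integrating \eqref{odeen} and using $\int(|\nabla v|^2+v^2)=J_2$, we get $\int v^2\le\frac34J_2$. By \eqref{ident},
$$\frac{J_1+J_2}2=|u|_2^2\le\frac{J_1}{1+m}+\frac34J_2,\qquad\text{that is,}\qquad J_1+J_2\ge\frac{3m-1}{1+m}J_1.$$
If $m\ge10$, this gives $164>J_1+J_2\ge\frac{45}8(3m+2-\frac1m)>174$. Hence $m<10$. The first Dirichlet eigenvalue of the unit disc exceeds $5$, so $r_0^2>5/m>\frac12$.

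\emph{Step 2: $r_0^2<\frac12$.} Put
$$Y=\int|\nabla(v^2)|^2\Big/\int v^4,\qquad Z=\int\frac{v^4}{|x|^2}\Big/\int v^4.$$
Testing the equation with $v^3$ gives $\int v^6=(1+\frac34Y)\int v^4$. Multiplying \eqref{odeen} by $v^2$ and integrating, we find $\frac14Y\ge1-\frac12(1+\frac34Y)$, that is, $Y\ge\frac45$.

The function $v$ minimizes $J$ among the functions in $H$ which vanish in $B_{r_0}$. For $\zeta=v^2\cos\theta$ we have $\int v^3\zeta=0$, so the second variation gives $\|\zeta\|^2\ge3\int v^2\zeta^2$. This reads $Y+Z+\frac83+1\ge3+\frac94Y$. Consequently,
\begin{equation}\label{YZ}
Z\ge\frac54Y-\frac23\ge\frac13,\qquad Y\le\frac45\Bigl(Z+\frac23\Bigr)\le\frac{12}5Z.
\end{equation}

Let $h(r)=c\sqrt r\,v(r)^2$, with $c$ chosen so that $\int_{r_0}^\infty h^2dr=1$. Then $h(r_0)=0$ and $\int_{r_0}^\infty h'^2dr=Y+\frac14Z=:k^2$, where $k>0$. Expanding the inequality $\int_{r_0}^\infty(h'-\frac h{r-r_0}+kh)^2dr\ge0$ gives $\int_{r_0}^\infty\frac{h^2}{r-r_0}dr\le k$. Since $r^2\ge4r_0(r-r_0)$, we obtain
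$$Z=\int_{r_0}^\infty\frac{h^2}{r^2}\,dr\le\frac k{4r_0}.$$
By \eqref{YZ}, $16r_0^2Z^2\le Y+\frac14Z\le\frac{53}{20}Z$, and so $r_0^2\le\frac{159}{320}<\frac12$. This contradicts Step 1.
\end{proof}

\appendix
\section{}

We prove the estimate for the linearized Liouville operator which was used in Section~\ref{sec:odd}. Weighted estimates of this type are standard in planar blow-up analysis, see for instance \cite{GILY}.

\begin{lemma}\label{lem:linear}
Consider a sequence of radii $R\to\infty$, and symmetric matrix fields $a$ and functions $V$ on $B_R$ such that
$$\sup_{B_R}\bigl(|a-I|+\yy|\nabla a|\bigr)\to0,\qquad|V|\le C\yy^{-3}+o(1)\yy^{-2},$$
and $V\to e^U$ locally uniformly. Then there is $C'>0$ such that, for large $R$, every $z\in C^2(\overline{B_R})$ with $z(0)=0$ and $\nabla z(0)=0$ satisfies
$$\sup_{B_{R/2}}\frac{|z|+\yy|\nabla z|}{\yy^{1/2}}\le C'\Bigl(R^{-1/2}\sup_{\del B_R}|z|+\sup_{B_R}\yy^{3/2}\bigl|\dv(a\nabla z)+Vz\bigr|\Bigr).$$
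\end{lemma}

\begin{proof}
By scaled interior estimates, it suffices to bound $\sup_{B_R}\yy^{-1/2}|z|$. Suppose that, along a subsequence, this supremum equals $1$ and is attained at $y_R$, while the bracket on the right-hand side tends to zero.

If $y_R$ stays bounded, a subsequence of $z$ converges in $C^1_{loc}$ to a function $z_\infty\ne0$ with $\Delta z_\infty+e^Uz_\infty=0$ and $|z_\infty|\le\yy^{1/2}$. Its Fourier coefficients of order $j\ge0$ in $\theta$ are regular at the origin, so they are multiples of
$$r^j\Bigl(j+\frac{8-r^2}{8+r^2}\Bigr).$$
They vanish for $j\ge2$ by the growth bound, and for $j=0,1$ because $z_\infty(0)=0$ and $\nabla z_\infty(0)=0$. This is a contradiction.

Otherwise we may assume that $|y_R|\to\infty$ and $R/|y_R|\to L\in[1,\infty]$. Away from the origin, a subsequence of $\tilde z(\xi)=|y_R|^{-1/2}z(|y_R|\xi)$ converges locally uniformly to a harmonic function $z_\infty$ on $B_L\setminus\{0\}$ with $|z_\infty|\le|\xi|^{1/2}$. The singularity is removable, and $z_\infty(0)=0$. If $L=\infty$, then $z_\infty=0$ by Liouville's theorem. If $L<\infty$, the boundary values of $\tilde z$ tend to zero, and a barrier gives $|\tilde z|\le o(1)+C(R/|y_R|-|\xi|)$ for $|\xi|\ge\frac12$. So again $z_\infty=0$. In both cases $\tilde z\to0$ uniformly on the unit circle, which contradicts $|\tilde z(y_R/|y_R|)|\ge1$.
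\end{proof}

\end{document}
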